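# On-demand nucleation and all-time three-dimensional stability of vortex rings in guided Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, for the three-dimensional Gross–Pitaevskii equation, that a single vortex ring can be created on demand in a condensate waveguide and then travel along it for an unlimited time. In the Thomas–Fermi limit, a ring of radius $R$ is nonlinearly stable against perturbations of any symmetry if the logarithm of the radial density has a positive second derivative at $R$. A harmonic guide violates this condition at every radius. Guides that satisfy it can give the ring any prescribed speed, including zero. We also show that a scalar potential can take the ground state exactly to any smooth state carrying one unknotted ring, with no other vortex appearing on the way.

*Introduction.* Vortex rings are the simplest self-propelled structures in a fluid. In a superfluid their circulation is quantized, and their collisions, reconnections and Kelvin waves are elementary processes of quantum turbulence [1]. Studying these processes one at a time requires a source that delivers a chosen ring and a guide that keeps it intact.

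Iori *et al.* [2] recently proposed sweeping a laser sheet through a harmonic cylindrical condensate. Their simulations produce rings of reproducible radius and speed, on which further beams excite Kelvin waves. The evidence for stability is numerical and covers finite times. The reported runs in which the ring survives are axisymmetric or retain two mirror symmetries. When an off-centre beam breaks the symmetry, the ring runs into the boundary.

Travelling rings in a harmonic cylinder were computed in Ref. [3], and a Bogoliubov analysis finds the stationary one unstable [4]. Filament models [5,6] and numerical spectra [7] give linearly stable rings at rest in spherical and moderately oblate traps. Rigorous results on moving rings concern the homogeneous fluid. They include existence [8], orbital stability of energy minimizers [9], and filaments that follow the binormal flow for finite times [10].

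As for preparation, Raman schemes imprint rings through a second internal state [11]. With finitely many scalar potentials, approximate control is known in $L^2$ for the linear equation [12], and in Sobolev norms between states without zeros for the nonlinear one [13]. Neither of these two results controls the vortex lines.

Here we establish both stability and nucleation analytically. We know of no earlier proof that a travelling ring in a trapped condensate is stable for all time.

*Problem and approach.* Let $M$ be the boson mass, $\mu$ the chemical potential, $R_\perp$ the Thomas–Fermi radius and $\xi=\hbar/\sqrt{2M\mu}$ the healing length. We measure lengths in $R_\perp$ and times in $2MR_\perp^2/\hbar$. The Gross–Pitaevskii equation becomes

$$i\partial_t\psi=-\Delta\psi+\varepsilon^{-2}(|\psi|^2-a)\psi+V_c\psi ,\tag{1}$$

where $\varepsilon=\xi/R_\perp$, the function $a=1-V/\mu$ describes the static guide $V$, and $V_c$ is a real control potential. We put $\Lambda=\ln(1/\varepsilon)$.

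As in the Cartesian simulations of Ref. [2], the domain is a periodic box, of axial length $L$, whose cross-section contains the closed unit disc. The function $a(x,y)$ is smooth. It equals $\rho(r)>0$ in $D=\{r<1\}$ and is nonpositive elsewhere, with $\rho(1)=0>\rho'(1)$. We extend the Thomas–Fermi density $\rho$ by zero and call $\Omega$ the cylinder over $D$.

Let $\eta(x,y)>0$ be the ground state, and write $n=\eta^2$, $\psi=\eta u$ and $\mathbf j=\mathrm{Im}(\bar u\nabla u)$. Define the vorticity and the axial winding by

$$\boldsymbol\omega_\varepsilon=\frac{\nabla\times\mathbf j}{2\pi},\qquad w_\varepsilon(x,y)=\frac1{2\pi}\oint j_z\,dz .$$

For $V_c=0$, Eq. (1) is globally well posed in $H^1$ [14]. It conserves the energy above the ground state [15] and the axial momentum,

$$E=\int\Big[\frac n2|\nabla u|^2+\frac{n^2}{4\varepsilon^2}(1-|u|^2)^2\Big]d\mathbf x,\qquad P=2\pi\int nw_\varepsilon\,dx\,dy .\tag{2}$$

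Let $\Gamma_Z$ be the circle $\{r=R,\ z=Z\}$, oriented along $\mathbf e_\theta$. For a thin ring on $\Gamma_Z$, the winding approaches the indicator $\chi_R$ of the disc $r<R$. Moreover $E\simeq\pi\Lambda\ell_R$ and $P\simeq P_R$, where

$$\ell_R=2\pi R\rho(R),\qquad P_R=4\pi^2\int_0^R r\rho\,dr .$$

We measure the distance of a state from this ring by its column current,

$$d(\psi)=\int|nw_\varepsilon-\rho\chi_R|\,dx\,dy .$$

The *weighted length* of a system of curves is $\int\rho\,ds$. Finally, we set

$$\beta(R)=(\ln\rho)''(R),\qquad U(R)=\frac1R+\frac{\rho'(R)}{\rho(R)} .\tag{3}$$

**Theorem 1 (stability).** *Let $0<R<1$ and $\beta(R)>0$. There are $d_0,\delta_0,C>0$ with the following property. Let $\psi_\varepsilon$ solve Eq. (1) with $V_c=0$. Suppose that, for some $0\le\delta\le\delta_0$, the initial data satisfy*

$$\limsup d<d_0,\qquad P\to P_R,\qquad \limsup\frac{E}{\pi\Lambda}\le\ell_R+\delta\tag{4}$$

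*as $\varepsilon\to0$. Then:*

*(a) $\limsup_{\varepsilon\to0}\ \sup_{t\in\mathbb R}d(\psi_\varepsilon(t))\le C\sqrt\delta$.*

*(b) For arbitrary times $t_\varepsilon$, the vorticities $\boldsymbol\omega_\varepsilon(t_\varepsilon)$ are precompact as distributions in $\Omega$. Every limit is one closed loop plus a remainder of weighted length at most $C\sqrt\delta$. The loop winds once around the axis and lies within $C\sqrt\delta$ of some $\Gamma_Z$.*

*(c) If $\delta=0$, there are functions $Z_\varepsilon(t)$ such that $\boldsymbol\omega_\varepsilon(t)-\Gamma_{Z_\varepsilon(t)}\to0$ as distributions in $\Omega$ and $\dot Z_\varepsilon/\Lambda\to U(R)$. Both limits are uniform in $t\in\mathbb R$.*

No symmetry is assumed. The excess energy may be a fixed small fraction of the ring energy, in any form: tilt, Kelvin waves, sound or surface modes.

The mechanism is geometric. To leading order, the energy is the weighted length of the vortex and the momentum is the weighted area of its projection on the cross-section. The conservation laws therefore pose an isoperimetric problem in a plane with density $\rho$. In that problem, log-convexity is the known condition for centred circles to be stable [16].

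The link between rings and isoperimetry appears for the homogeneous fluid in Ref. [8], and locally minimizing curves were used to construct static vortices in Ref. [17]. The additional ingredients here are a proof that no momentum can be hidden at the edge of the cloud, and a quantitative isoperimetric inequality for arbitrary integer windings. Both are in the End Matter.

The criterion is sharp as an energy criterion, apart from the borderline case $\beta=0$. If $\beta<0$, a sideways displacement lowers the energy at fixed momentum (see End Matter). A harmonic guide has

$$\rho=1-r^2,\qquad \beta=-\frac{2(1+R^2)}{(1-R^2)^2}<0$$

at every radius.

Simple changes of the guide reverse this sign. Add a coaxial repulsive beam $V_1e^{-r^2/2\sigma^2}$ to a harmonic trap of frequency $\omega_\perp$, with $M\omega_\perp^2\sigma^2<V_1<\mu$ in physical units. Then $\rho''(0)>0$, so Theorem 1 applies to all radii below a threshold. In a tube with $\rho\propto1+r^2$ up to a wall layer, it applies to every radius short of that layer.

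In physical units, the speed in (c) is $\hbar\Lambda U/(2MR_\perp)$. This is the hydrodynamic prediction [18], now valid for all time. It can be prescribed independently of the radius. Given a smooth function $U$ on $[R_1,R_2]\subset(0,1)$, choose

$$\rho(r)\propto\frac1r\exp\int^rU(s)\,ds\tag{5}$$

on this interval. Then $\beta=U'+r^{-2}$, so *every speed–radius law with $U'>-R^{-2}$ is realized by a guide in which all these rings are stable.* For example, $\rho\propto e^{U_0r}/r$ gives all of them the same leading-order speed, which may be positive, negative or zero.

We turn to nucleation. Call a smooth $\psi$ with $\int|\psi|^2=\int n$ a *ring state* if:

- its zero set is one closed curve, on which $d\psi$ has rank two;
- this curve bounds a smooth embedded disc;
- the phase has no winding along closed paths that miss the disc.

**Theorem 2 (nucleation).** *Fix $\varepsilon$, a time $T>0$ and a ring state $\psi_1$. There is a real potential $V_c$, smooth in space and piecewise smooth in time, for which the solution of Eq. (1) with $\psi(0)=\eta$ satisfies $\psi(T)=\psi_1$ exactly. Its zero set is empty before some time $t_*<T$, is one point at $t_*$, and is one smooth closed curve for $t_*<t\le T$.*

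The two theorems combine as follows. Choose a radius with $\beta(R)>0$, an axial position, and any smooth Kelvin-wave profile of small amplitude $A$. The Supplementary Material gives ring states of exactly this shape that satisfy (4) with $\delta=O(A^2)$. Theorem 2 prepares them. Once the control is switched off, Theorem 1 keeps the ring within $O(A)$ of a coaxial circle of radius $R$ for all time.

In conclusion, a guide with a log-convex density holds a travelling vortex ring indefinitely in three dimensions, and such a ring can be loaded with prescribed position, radius and shape. Two limitations remain. Theorem 1 is asymptotic and gives no numerical threshold for $\varepsilon$. The potential in Theorem 2 may be strong and finely structured, so it is not yet a laboratory recipe. Theorem 1 does not depend on that potential, however, and applies to any preparation method that achieves (4).

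# End Matter

We use three published estimates, (F1)–(F3), and the ground-state bounds (S1), all stated in the Supplementary Material. For a limiting vorticity $J$ with unit tangent $\boldsymbol\tau$, and for a function $w$ on $D$, we write

$$\ell(J)=\int\rho\,d|J|,\qquad \ell(w)=\int_D\rho\,|\nabla w|,\qquad \ell_{\rm rad}(w)=\int_D\rho\,|\partial_rw| .$$

## Momentum and axial winding

**Lemma 1.** *Suppose $E\le C\Lambda$ and $\int n|w_\varepsilon|\le C$. Along a subsequence, $\boldsymbol\omega_\varepsilon$ converges to an integer-multiplicity rectifiable current $J$ without boundary in $\Omega$. Also, $nw_\varepsilon\to\rho w$ in $L^1$ of the whole cross-section, for an integer-valued $w\in BV_{\rm loc}(D)$. Moreover,*

$$\ell(w)\le\ell(J)\le\liminf\frac E{\pi\Lambda},\qquad \ell_{\rm rad}(w)\le\int\rho|\tau_\theta|\,d|J| .\tag{6}$$

*Proof. Bulk.* By (S1), $n$ is bounded below on compact subsets of $\Omega$, so (F1) gives $J$. Applying (F1) on small disjoint balls, where $n$ is nearly constant, gives the bound on $\ell(J)$. Periodicity in $z$ gives

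$$\oint(\omega_{\varepsilon,x},\omega_{\varepsilon,y})\,dz=(\partial_yw_\varepsilon,-\partial_xw_\varepsilon).\tag{7}$$

Let $D'\Subset D$ be a disc. By Bogovskii's theorem, every bounded $g$ of zero mean on $D'$ is the divergence of a field $X\in W_0^{1,4}(D')$ with $\|X\|_{C^{0,1/2}}\le C\|g\|_\infty$. Hence (7) and (F1) show that $w_\varepsilon$ minus its mean is Cauchy in $L^1(D')$. The means are bounded, so $w_\varepsilon\to w$ in $L^1_{\rm loc}(D)$ along a subsequence. The limit of (7) gives the remaining inequalities in (6).

*Quantization.* On a line parallel to the axis, put

$$K=\oint\big[|\partial_zu|^2+\varepsilon^{-2}(1-|u|^2)^2\big]dz .$$

If $|u|\ge1/2$ on the line, write $u=|u|e^{i\vartheta}$. Then $2\pi w_\varepsilon$ differs from a multiple of $2\pi$ by $\oint(|u|^2-1)\partial_z\vartheta\,dz=O(\varepsilon K)$. Otherwise $|u|$ either stays below $3/4$ or crosses from $1/2$ to $3/4$, and both cases give $K\ge c/\varepsilon$. Thus $\mathrm{dist}(w_\varepsilon,\mathbb Z)\le C\varepsilon K$ on every such line. Since $\int_{D'}K=O(\Lambda)$, the limit $w$ is integer-valued.

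*Edge.* It remains to prove that, for small $s$,

$$\limsup_{\varepsilon\to0}\int_{r>1-s}n|w_\varepsilon|\le Cs .\tag{8}$$

By (S1) and (2), the mass in the region $r>1-1/\Lambda$ is $O(\Lambda^{-2})$. By the Cauchy–Schwarz inequality, this region contributes $O(\Lambda^{-1}E^{1/2})\to0$.

For the remaining layer, fix $\theta$. Let $g=rn\,\mathrm{sgn}\,w_\varepsilon$ on $(1-s,1-1/\Lambda)$ and $g=0$ elsewhere. Then $g_0=\int g\,dr=O(s^2)$. Take a fixed bump $b$ of unit integral supported in $(1/3,1/2)$, and put

$$\phi(r)=\int_r^1(g-g_0b)\,dr' .$$

This function is supported in $[1/3,1-1/\Lambda]$. It satisfies $|\phi'|\le C$ and $|\phi|\le C\min(s,1-r)^2\le Cs\rho$. Integration by parts gives

$$\int_{1-s}^{1-1/\Lambda}n|w_\varepsilon|\,r\,dr=\int\phi\,\partial_rw_\varepsilon\,dr+g_0\int b\,w_\varepsilon\,dr .\tag{9}$$

The first term on the right equals $(2\pi)^{-1}\iint\phi\,(\partial_rj_z-\partial_zj_r)\,dr\,dz$. Split $\phi$ by a partition of unity into $O(\ln\Lambda)$ pieces, supported in dyadic strips on which $n$ and $\rho$ are comparable to a constant $\rho_k\ge c/\Lambda$. Each piece is $O(s\rho_k)$ and has bounded Lipschitz norm.

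Apply (F2) to each piece, with parameter $\sqrt\varepsilon$ and a fixed partition of unity in $z$. Since $n\ge\varepsilon$, the quantity $G$ there is at most $C/(\rho_k\Lambda)$ times the integral of the energy density (2) over the strip. Let $E_\theta$ be the sum of these integrals. Then

$$\Big|\int\phi\,\partial_rw_\varepsilon\,dr\Big|\le Cs\,\frac{E_\theta}\Lambda+C\varepsilon^{\alpha/2}(\ln\Lambda+E_\theta).$$

Now integrate (9) over $\theta$ and use $\int E_\theta\,d\theta\le C\Lambda$. The last term of (9) contributes $O(s^2)$, and (8) follows. ∎

## Energy at fixed momentum

**Lemma 2.** *Let $\beta(R)>0$. There are $d_0,c,C>0$ with the following property. Let $w\in BV_{\rm loc}(D)$ be integer-valued, and put $h=w-\chi_R$. If $\int\rho h=0$ and $\|h\|:=\int\rho|h|\le d_0$, then*

$$\ell(w)-\ell_R\ge c\|h\|^2,\qquad \ell_{\rm rad}(w)\ge\ell_R-C\,[\ell(w)-\ell_R].\tag{10}$$

*Proof.* We may assume $\ell(w)\le\ell_R+d_0$, since otherwise both claims follow by adjusting $c$ and $C$. We first fix a small $\kappa>0$ and then choose $d_0$. The symbol $o(1)$ denotes quantities that vanish uniformly as $d_0\to0$. The constants $C$ and $C_1$ in (11)–(14) do not depend on $\kappa$.

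Put $f=r\rho$ and $F(r)=\int_0^rf$. For almost every $\theta$, the function $w(\cdot,\theta)$ is a step function. Define

$$S(\theta)=\sum_{\text{jumps }r_j}f(r_j)\,|\text{jump}_j|,\qquad \sigma(\theta)=\int_0^1f|h|\,dr .$$

Then $\int S\,d\theta=\ell_{\rm rad}(w)$ and $\int\sigma\,d\theta=\|h\|$. Let $B$ be the measure $\rho|\partial_\theta w|$ in the $(r,\theta)$ plane, with total mass $|B|$. Since $\ell(w)$ is the total variation of $(f\partial_rw,\rho\,\partial_\theta w)$, every continuous $b(\theta)$ with $|b|\le1$ satisfies

$$\ell(w)\ge\int\sqrt{1-b^2}\,S\,d\theta+\int|b|\,dB .\tag{11}$$

*Every ray is close to $\chi_R$.* Fix $g\in C_c^1(0,1)$ with $|g|\le f$ and $g(R)=f(R)$. Then $S\ge\int g'w\,dr\ge f(R)-C\sigma$, so $\ell_{\rm rad}\ge\ell_R-Cd_0$. Constant $b$ in (11) gives $\ell^2\ge\ell_{\rm rad}^2+|B|^2$, and hence $|B|\le C\sqrt{d_0}$. The total variation of $\sigma$ is at most $|B|$, and its mean is at most $d_0$. Therefore $\sigma=o(1)$ for almost every $\theta$.

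*Estimate on one ray.* Define

$$y(\theta)=\int_{R-\kappa}^{R+\kappa}h\,dr,\qquad e(\theta)=\int_0^1f\,|w-\chi_{R+y}|\,dr .$$

Both are $O(\sigma)$. We claim that

$$S\ge f(R+y)+\frac{e}{C_1\kappa}.\tag{12}$$

The function $w$ takes the value 1 somewhere in $(R-C\sigma,R)$ and the value 0 somewhere in $(R,R+C\sigma)$. It therefore jumps within $C\sigma$ of $R$.

If its total variation on $I=[\kappa,1-\kappa]$ is at least 2, then $S\ge f(R)-C\sigma+\min_If$. This implies (12) for small $d_0$.

Otherwise $w=\chi_{R+y}$ on $I$. Each unit jump at $r_j<\kappa$ adds at most $\int_0^{r_j}f$ to $e$, and each one at $r_j>1-\kappa$ adds at most $\int_{r_j}^1f$. Because $f$ vanishes linearly at both ends, these amounts are at most $C_1\kappa f(r_j)$. This proves (12).

*Summation over rays.* Put $\bar e=\int e\,d\theta$. The constraint $\int\rho h=0$ gives

$$\Big|\int[F(R+y)-F(R)]\,d\theta\Big|\le\bar e .\tag{13}$$

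Hence the mean $\bar y$ of $y$ is $O(\bar e+\int y^2)$. For $\tilde y=y-\bar y$ it follows that $\int\tilde y^2\ge(1-o(1))\int y^2-o(1)\,\bar e$.

Choose $b$ in (11) with zero mean and $b'=\tilde y/R$. Then $b=o(1)$, and Wirtinger's inequality gives $\int b^2\le R^{-2}\int\tilde y^2$. Integrating by parts in the window $|r-R|<\kappa$ gives

$$\int|b|\,dB\ge(1-C\kappa)\rho(R)\int y\,b'\,d\theta=(1-C\kappa)\frac{f(R)}{R^2}\int\tilde y^2 .$$

Together with (12), this yields

$$\ell(w)\ge\int f(R+y)\,d\theta+\Big(\frac12-C\kappa-o(1)\Big)\frac{f(R)}{R^2}\int\tilde y^2+\frac{\bar e}{2C_1\kappa}.\tag{14}$$

Since $U=f'/f$ and $(\ln f)''=\beta-R^{-2}$, Taylor's formula reads

$$f(R+y)=f(R)+U\,[F(R+y)-F(R)]+\tfrac12f(R)(\beta-R^{-2})\,y^2+O(|y|^3).\tag{15}$$

Insert (15) and (13) into (14). The terms proportional to $R^{-2}$ cancel, leaving

$$\ell(w)-\ell_R\ge\tfrac12f(R)\big(\beta-C\kappa-o(1)\big)\int y^2+\Big(\frac1{2C_1\kappa}-|U|-o(1)\Big)\bar e .$$

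For small $\kappa$, and then small $d_0$, the right side is at least $c(\int y^2+\bar e)$. The first claim follows from $\|h\|\le C\int|y|+\bar e$. The second follows from (12), (13) and (15), which give $\ell_{\rm rad}\ge\ell_R-C(\int y^2+\bar e)$. ∎

## Persistence of the vortex ring

*Proof of Theorem 1(a).* Take $d_0$ and $c$ from Lemma 2, and let $\delta_0<cd_0^2$. Consider any times $t_\varepsilon$ with $d(\psi_\varepsilon(t_\varepsilon))\le d_0$. Conservation of $E$ and $P$, together with Lemma 1, gives a subsequential limit with

$$\int\rho h=0,\qquad \|h\|=\lim d,\qquad \ell(w)\le\ell(J)\le\ell_R+\delta .$$

Lemma 2 then gives $\lim d\le\sqrt{\delta/c}<d_0$.

Since $nw_\varepsilon=(2\pi)^{-1}\oint\mathrm{Im}(\bar\psi\partial_z\psi)\,dz$, the distance $d$ is continuous in time. For small $\varepsilon$ it starts below $d_0$ and, by the bound just proved, never equals $d_0$. That bound therefore applies to all times.

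*Proof of (b).* Let $\delta>0$. By (6) and (10), $\int\rho|\tau_\theta|\,d|J|\ge\ell_R-C\delta$. Minkowski's inequality and $\ell(J)\le\ell_R+\delta$ then give

$$\int\rho\sqrt{\tau_r^2+\tau_z^2}\,d|J|\le C\sqrt\delta .\tag{16}$$

Slice $J$ by the cylinders $r=\text{const}$ near $R$ [22]. The slices have integer mass. By (16) and the coarea formula, they vanish outside a set of radii of measure $C\sqrt\delta$. By (a), $\int|h(r,\theta)|\,d\theta<\pi$ outside another such set. Choose generic radii $r_-<R<r_+$ outside both sets, with $r_+-r_-\le C\sqrt\delta$.

The part of $J$ between these radii has no boundary. It is therefore a sum of closed loops whose lengths add [22]. By (7), their winding numbers around the axis sum to

$$\frac1{2\pi}\int[w(r_-,\theta)-w(r_+,\theta)]\,d\theta .$$

This integer differs from 1 by less than 1, so it equals 1.

A loop with winding number $N$ has weighted length at least $|N|(\ell_R-C\sqrt\delta)$. For small $\delta_0$, exactly one loop therefore winds, it has $N=1$, and the rest of $J$ has weighted length at most $C\sqrt\delta$. By (16), $z$ varies by at most $C\sqrt\delta$ along this loop.

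If $\delta=0$, these bounds hold for every small positive $\delta$, so $J=\Gamma_Z$. ∎

## Velocity of the vortex ring

*Proof of (c).* The function $u$ satisfies

$$\partial_tu=i\big[\Delta u+\nabla\ln n\cdot\nabla u-\varepsilon^{-2}n(|u|^2-1)u\big].$$

Also, $\partial_t\mathbf j=2\,\mathrm{Im}(\partial_t\bar u\,\nabla u)$ up to a gradient. Put $Q_{kl}=\mathrm{Re}(\partial_k\bar u\,\partial_lu)$. For a smooth divergence-free field $Y$ with compact support in $\Omega$, integration by parts gives

$$\frac d{dt}\int\mathbf j\cdot Y=2\int\big[Q:\nabla Y-Y\cdot Q\nabla\ln n\big]-\int\frac{(1-|u|^2)^2}{2\varepsilon^2}\,Y\cdot\nabla n .\tag{17}$$

The identity extends to $H^1$ solutions by approximation. Its planar version is used in Ref. [23].

Take any sequence of times. Pass to a subsequence with $\boldsymbol\omega_\varepsilon\to\Gamma_Z$ and $Q/\Lambda\to Q^0$ as measures. Let $(\mathbf e_1,\mathbf e_2)$ be $(\mathbf e_z,\mathbf e_r)$ rotated by a constant angle. Let $0\le\phi\le1$ be a cutoff supported near $\Gamma_Z$ and equal to 1 on it, and put $q_i=\int\phi^2\rho\,dQ^0_{ii}$. Applying (F3) to the fields $\phi\sqrt\rho\,\mathbf e_i$ gives

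$$\pi\ell_R\le\sqrt{q_1q_2}\le\tfrac12(q_1+q_2)\le\limsup E/\Lambda\le\pi\ell_R .$$

Equality holds throughout, for every angle and every cutoff. Consequently:

- the interaction term in (2) is $o(\Lambda)$;
- $Q^0$ is supported on $\Gamma_Z$ and has no $\theta$ components;
- $\int dQ^0_{rr}=\int dQ^0_{zz}=2\pi^2R$ and $\int dQ^0_{rz}=0$.

Put $k=2\pi/L$, and take $b\in C_c^\infty(0,1)$ equal to 1 near $R$. Define

$$Y=\nabla\times\big(b(r)e^{ikz}\nabla\theta\big),\qquad \zeta_\varepsilon(t)=\frac1{4\pi^2}\int\mathbf j\cdot Y .$$

Then $\zeta_\varepsilon\to e^{ikZ}$. On $\Gamma_Z$ we have $Y_r=-ike^{ikZ}/R$ and $\partial_rY_r+\partial_zY_z=-Y_r/R$. Equation (17) and (S1) therefore give $\dot\zeta_\varepsilon/\Lambda\to ikU(R)e^{ikZ}$.

The times were arbitrary, so $|\zeta_\varepsilon|\to1$ and $\dot\zeta_\varepsilon/(\Lambda\zeta_\varepsilon)\to ikU$ uniformly in $t$. The function $Z_\varepsilon=k^{-1}\arg\zeta_\varepsilon$ has the required properties. ∎

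## Destabilization in a log-concave guide

Consider the planar curve $r=R+A\cos\theta+O(A^2)$, where the last term is a constant chosen to preserve the weighted area. By (15), its weighted length is

$$\int\Big[f(r)+\frac{\rho(R)}{2R}\,(\partial_\theta r)^2\Big]d\theta+O(A^3)=\ell_R+\frac\pi2f(R)\,\beta A^2+O(A^3).$$

For $\beta<0$, the states (S2) built on this curve have the same limiting momentum as the coaxial ring and a smaller limit of $E/\Lambda$.

The local induction model gives a dynamical counterpart, which we do not claim as a theorem about Eq. (1). Linearizing Eqs. (3) and (4) of Ref. [6] gives, for azimuthal mode $m$,

$$\dot z_m=\frac{\Lambda}{R^2}(m^2-1+\beta R^2)\,r_m,\qquad \dot r_m=-\frac{\Lambda}{R^2}m^2z_m .$$

For $\beta<0$, the mode $m=1$ grows at the rate $\Lambda\sqrt{-\beta}/R$. With the parameters of Ref. [2], where $\varepsilon=1/40$, the e-folding time at $R=1/2$ is about 5 ms, to logarithmic accuracy. Axial symmetry, or two mirror symmetries, excludes this mode.

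# Supplementary Material

## Theoretical framework

For a bounded smooth domain $O$, put

$$G=\frac1{|\ln\varepsilon|}\int_O\Big[\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2}\Big].$$

**(F1)** [19,20] Let $O\subset\mathbb R^3$, and let $G$ stay bounded as $\varepsilon\to0$. A subsequence of $\boldsymbol\omega_\varepsilon$ then converges in the norm dual to $C_c^{0,\gamma}(O)$, for every $0<\gamma\le1$. The limit $J$ is an integer-multiplicity rectifiable 1-current without boundary in $O$, and $\pi|J|(O)\le\liminf G$.

**(F2)** [19, Theorem 2.1] Let $O$ lie in a fixed bounded subset of $\mathbb R^2$. There are $C,\alpha>0$ such that every $u\in H^1(O)$ and every compactly supported Lipschitz function $\phi$ satisfy

$$\Big|\int\phi\,\nabla\times\mathbf j\Big|\le C\|\phi\|_\infty G+C\varepsilon^\alpha\|\phi\|_{C^{0,1}}(1+G).$$

**(F3)** [21] In the setting of (F1), continuous compactly supported vector fields $X_1,X_2$ satisfy

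$$\liminf\frac{\|X_1\cdot\nabla u\|_2\,\|X_2\cdot\nabla u\|_2}{|\ln\varepsilon|}\ge\pi\Big|\int(X_1\times X_2)\cdot dJ\Big| .$$

### Ground-state density profile

For small $\varepsilon$, the ground state is the positive solution of $\varepsilon^2\Delta\eta=(\eta^2-a)\eta$. It obeys the standard bounds

$$|n-\rho|\le C\sqrt\varepsilon\ \text{ everywhere},\qquad n\to\rho\ \text{ in }C^1_{\rm loc}(D).\tag{S1}$$

For the first, work on a disc of radius $l=\sqrt\varepsilon$ about any point, and let $s$ be the distance from its centre. The function $\sqrt{\max\rho}+3\varepsilon l/(l^2-s^2)$ is a supersolution. The first Dirichlet eigenfunction, scaled to have squared maximum $\min a-6\varepsilon^2/l^2$, is a subsolution when this number is positive. Comparison at the centre gives the bound.

For the second, $v=\eta-\sqrt\rho$ solves $\varepsilon^2\Delta v=\eta(\eta+\sqrt\rho)v-\varepsilon^2\Delta\sqrt\rho$ in $D$. The maximum principle gives $v=O(\varepsilon^2)$ locally. Hence $\Delta v=O(1)$, and interpolation gives $\nabla v=O(\varepsilon)$.

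## Ring states with prescribed Kelvin waves

Let $\gamma$ be the curve $r=R_0+Ay_1(\theta)$, $z=Z+Ay_2(\theta)$, where $y_1,y_2$ are smooth and $A$ is small. Choose $R_0$ so that the projection of $\gamma$ encloses the same weighted area as the disc $r<R$. By (15), the weighted length of $\gamma$ is $\ell_R+O(A^2)$.

Span $\gamma$ by a smooth disc. Near the disc, choose a smooth complex function $v_0$ as follows:

- $\mathrm{Im}\,v_0$ is the signed distance to a slightly extended disc;
- on the extended disc, $\mathrm{Re}\,v_0$ is negative inside $\gamma$ and positive outside;
- the gradients of the two parts are orthonormal on $\gamma$.

Off the disc, $\ln v_0$ is smooth. Cutting it off gives a function $v$ that equals $v_0$ near the disc, equals 1 farther away, and vanishes only on $\gamma$. We fix the sign of $\mathrm{Im}\,v_0$ so that the vorticity circulates along $\mathbf e_\theta$, and set

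$$\psi_\varepsilon=c_\varepsilon\,\eta\,\frac{v}{\sqrt{|v|^2+\varepsilon^2}} .\tag{S2}$$

Here $c_\varepsilon=1+O(\varepsilon^2\Lambda)$ restores the mass of the ground state, so that $\psi_\varepsilon$ is a ring state.

Using $v$ as a transverse coordinate gives $E=\pi\Lambda\int_\gamma\rho\,ds+O(1)$. Since $|\mathbf j|\le C/|v|$ is integrable, $w_\varepsilon$ converges in $L^1$ to the indicator of the region enclosed by the projection of $\gamma$. Thus $P\to P_R$ and $\lim d=O(A)$, and (4) holds with $\delta=O(A^2)$.

## Construction of the nucleating potential

We prove Theorem 2. Any smooth solution of

$$i\partial_t\psi=-\Delta\psi+W\psi\tag{S3}$$

with real $W$ solves Eq. (1) with $V_c=W-\varepsilon^{-2}(|\psi|^2-a)$. The class of such solutions is invariant under $\psi(t)\mapsto\bar\psi(T-t)$. It therefore suffices to steer an arbitrary ring state exactly to $\eta$ with (S3), through a single annihilation event.

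### Equivalence of ring states

For a diffeomorphism $\Phi$ isotopic to the identity, put $\Phi^*\psi=\sqrt{\det D\Phi}\;\psi\circ\Phi$. We claim that any two ring states satisfy

$$\psi_b=e^{i\varphi}\,\Phi^*\psi_a\tag{S4}$$

for some such $\Phi$ and some smooth real $\varphi$.

Near each ring, use positively oriented coordinates $(\psi,s)\in\mathbb C\times\mathbb R/2\pi\mathbb Z$. Write the volume element as $H(\psi,s)\,d^2\psi\,ds$. The smooth coordinate

$$\zeta=\psi\,\Big[4\int_0^1t^3H(t\psi,s)\,dt\Big]^{1/4}$$

has the same phase as $\psi$ and satisfies $|\psi|^2d\mathbf x=|\zeta|^2d^2\zeta\,ds$.

The phase winding of a ring state along a closed path equals the intersection number of the path with a spanning disc. This number does not depend on the disc, since $\pi_2$ of the torus is trivial. The curves $\zeta=\text{const}$ thus give the zero framing of each unknot.

By isotopy extension and uniqueness of tubular neighbourhoods, some $\Phi_1$ isotopic to the identity matches the two charts $(\zeta,s)$. Then $\Phi_1^*\psi_a=\psi_b$ near the ring.

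The two densities now agree near the ring, are positive on its connected complement, and have equal mass. Moser's theorem [25], in its compactly supported form, matches them by an isotopy supported away from the ring. The quotient of the resulting states is smooth and unimodular, and it has no winding. This proves (S4).

### Moving and reshaping the ring

Say that a ring state $\psi_b$ is *accessible* from $\psi_a$ if every $C^\infty$ neighbourhood of $\psi_b$ can be reached from $\psi_a$ in arbitrarily short time, passing only through ring states. Ring states form a $C^1$-open set at fixed mass, and a fixed control acts continuously. Accessibility is therefore transitive and closed under limits of the target within the ring states.

We use the phase and transport pulses of Refs. [12,13], keeping track of the zeros. Let a pulse last a time $\lambda$, and put $s=t/\lambda$. Substitution in (S3) gives

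$$W=-\varphi/\lambda,\quad\psi=e^{is\varphi}v:\qquad \partial_sv=i\lambda\,e^{-is\varphi}\Delta(e^{is\varphi}v),$$

$$W=-|\nabla g|^2/\lambda^2,\quad\psi=e^{ig/\lambda}v:\qquad \partial_sv=-(2\nabla g\cdot\nabla+\Delta g)v+i\lambda\Delta v .$$

In both equations, $i\lambda\Delta$ is skew-adjoint on every $H^k$, and the first-order terms have real coefficients. The $H^k$ energy estimates are thus uniform in $\lambda\le1$. As $\lambda\to0$, the function $v$ converges in $C^\infty$, uniformly for $0\le s\le1$, to the solution with $\lambda=0$. Phase factors do not move zeros, so for small $\lambda$ the whole trajectory consists of ring states.

The first pulse shows that $e^{i\varphi}\psi$ is accessible from $\psi$. Use it to attach and remove the factor $e^{ig/\lambda}$. The second pulse then shows that $\Phi^*\psi$ is accessible whenever $\Phi$ is a gradient flow.

Consider the vector fields whose flows, in both time directions, have this property for every ring state. By the Trotter and commutator product formulas, they form a Lie algebra. It contains all gradients, and hence also

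$$(D^2g)\nabla p=\tfrac12[\nabla p,\nabla g]+\tfrac12\nabla(\nabla p\cdot\nabla g).$$

Let $\phi$ be supported in a coordinate patch. The pairs $(p,g)=(x_j\phi,\,x_j^2/2)$ and $(\phi,\,x_j^3/6)$ give the fields $\partial_j(x_j\phi)\,\mathbf e_j$ and $x_j\partial_j\phi\,\mathbf e_j$. Their difference is $\phi\,\mathbf e_j$, so the algebra contains every smooth vector field.

Every $\Phi$ isotopic to the identity is a limit of products of flows. By (S4), every ring state is therefore accessible from every other.

### Annihilation of the ring

We adapt the free solutions of Ref. [24] to the box. Let $k_j$ be its three fundamental wavenumbers. Put

$$q=\sum_j(1-\cos k_jx_j),\qquad \Psi(t)=c\,e^{it\Delta}\big[(1+i)q+i\sin k_3z\big],$$

where $c>0$ fixes the mass. At $t=0$ the only zero is the origin. There,

$$d\,\mathrm{Re}\Psi=-c\,\Delta q(0)\,dt,\qquad d\,\mathrm{Im}\Psi=c\,[k_3\,dz+\Delta q(0)\,dt].$$

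Near this event, the zero set in spacetime is thus a graph over $(x,y)$, on which

$$t=\frac{q(x,y,0)}{\Delta q(0)}+O(r^3).$$

This function has a nondegenerate minimum. For small $t_0$, it follows that $\Psi(t)$ has no zeros for $-t_0\le t<0$ and is a ring state for $0<t\le t_0$. There is no extra phase winding, because $\mathrm{Re}\Psi>0$ outside a small ball.

The reversed solution $\bar\Psi(t_0-t)$, $0\le t\le2t_0$, therefore shrinks one ring to one point and ends without zeros. By the implicit function theorem and nondegeneracy of the minimum, the same holds for all data sufficiently close to $\bar\Psi(t_0)$ in $C^\infty$. We steer the given ring state into this neighbourhood and then set $W=0$ for a time $2t_0$.

### Exact return to the ground state

The state is now $\sqrt{n_1}\,e^{i\varphi_1}$, with $n_1>0$ and $\varphi_1$ smooth and single-valued. The previous steps can be completed in a time less than $T$.

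On the remaining interval, choose a smooth path $n_t>0$ of constant mass from $n_1$ to $n$. Require its initial derivative to be $-2\nabla\cdot(n_1\nabla\varphi_1)$ and its final derivative to vanish. Solve the elliptic equation

$$2\nabla\cdot(n_t\nabla\varphi_t)=-\partial_tn_t ,$$

and choose the additive constants smoothly so that $\varphi_t$ runs from $\varphi_1$ to 0. Then $\sqrt{n_t}\,e^{i\varphi_t}$ solves (S3) with

$$W=-\partial_t\varphi_t-|\nabla\varphi_t|^2+\frac{\Delta\sqrt{n_t}}{\sqrt{n_t}} .$$

It has no zeros and ends exactly at $\eta$. Applying the whole construction to $\bar\psi_1$ and reversing time proves Theorem 2. ∎
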